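\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}

\title{On the presentation of quantum quaternion spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Saurabh's theorem that the $C^*$-algebra of the quotient space
$SP_q(2n)/SP_q(2n-2)$ is the universal $C^*$-algebra of the quantum quaternion sphere.
Surjectivity of the canonical map is obtained from an orthogonal projection, and injectivity from
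averaging over $SP_q(2n)$. We use no branching rule and no classification of the irreducible
representations of a $C^*$-algebra.
\end{abstract}

\noindent{\bf AMS Subject Classification No.:} 46L67, 58B32, 20G42

\section{Introduction}

Among the first homogeneous spaces studied in Woronowicz's theory of compact quantum
groups~\cite{Wor} were the odd dimensional spheres $SU_q(n)/SU_q(n-1)$ of Vaksman \&
Soibelman~\cite{VS}. Their symplectic analogues are built from the quantum group $SP_q(2n)$ of
Faddeev, Reshetikhin \& Takhtajan~\cite{FRT}. Landi, Pagani \& Reina~\cite{LPR} derived the
commutation relations of these spheres from the $R$-matrix, and for $n=2$ identified the polynomial
algebra with an algebra of coinvariants. For general quotients by Poisson--Lie subgroups, Neshveyev
\& Tuset~\cite{NT} determined the irreducible representations and the $K$-theory.

Such results leave open whether a given finite list of relations determines the $C^*$-algebra of the
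quotient. Saurabh~\cite{Sau} settled this in the symplectic case. His main theorem, which is
Theorem~\ref{main} below, says that a canonical homomorphism
\[
 \eta: C(H_q^{2n})\longrightarrow C(SP_q(2n)/SP_q(2n-2))
\]
is an isomorphism, where $C(H_q^{2n})$ is a universal $C^*$-algebra on $2n$ generators. These spheres
were studied further in \cite{Sau2} and \cite{Zeg}, but we know of no other proof of the theorem.
In \cite{Sau}, surjectivity is proved by constructing as many highest weight vectors as Zhelobenko's
branching rule requires. Injectivity is proved by classifying the irreducible representations of
$C(H_q^{2n})$ and realizing each of them in a representation of $C(SP_q(2n))$. The classification is
the longest part of that proof, since an orthonormal basis has to be extracted from the relations in
every representation.

We replace both arguments. For surjectivity, we check that a certain right ideal is two-sided. It
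follows that the orthogonal projection onto the algebra generated by the first and last rows fixes
every invariant polynomial. For injectivity, we count dimensions to see that the homogeneous
polynomials of each degree in the generators form an irreducible corepresentation. Schur
orthogonality then shows that $SP_q(2n)$ acts ergodically on the universal algebra, and averaging
shows that $\ker\eta=0$. Apart from the basic theory of compact groups and compact quantum groups,
the only result we quote is that the corepresentations of $SP_q(2n)$ have the classical weights
(Theorem~\ref{weights}).

The general mechanisms are known. The projection argument is a direct form of Takeuchi's
method~\cite{Tak} of recovering a coideal subalgebra from its quotient coalgebra; see
Chirvasitu~\cite{Chi} for compact quantum groups. Banica, Skalski \& So{\l}tan~\cite[Section 5]{BSS}
used ergodicity to compare row algebras of easy quantum groups with universal algebras, at the reduced
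level. The passage from ergodicity to injectivity is that of Li~\cite[Section 3]{Li}, and
Lemma~\ref{counit} is the Kesten-type argument for coamenability found in
Banica~\cite[Section 6]{Ban}. The splitting into holomorphic and antiholomorphic polynomials was
used for quantum flag manifolds by Heckenberger \& Kolb~\cite{HK}. We prove what we need from each
of these. Our contribution is to show that they apply to the quaternion sphere after only a few
lines of computation with the $R$-matrix.

Section~2 collects the facts about $SP_q(2n)$. Section~3 finds generators for the quotient space, and
Section~4 proves the isomorphism. The list of irreducible representations and the generators of the
$K$-groups, which are further results of \cite{Sau}, are neither used nor reproved.

We fix $0<q<1$ and $n\geq 1$, and write $N=2n$. Matrix indices run from $1$ to $N$ unless stated
otherwise, and $SP_q(0)$ is the trivial group. Tensor products of $C^*$-algebras are minimal. A product
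of subspaces of an algebra means the linear span of the products.

\section{Quantum symplectic group}

\subsection{The $C^*$-algebra $C(SP_q(2n))$}

Put $i'=N+1-i$. For $i\leq n$ let $\rho_i=-\rho_{i'}=n+1-i$ and $\epsilon_i=-\epsilon_{i'}=1$. For all
$i$ set $c_i=\epsilon_iq^{\rho_i}$, so that $c_{i'}=-c_i^{-1}$. Let $\theta(r)$ be $1$ for $r>0$ and
$0$ otherwise. The symplectic $R$-matrix of \cite{FRT}, \cite[Section 9.3]{KS}, written as
$\hR^{kl}_{st}=R^{lk}_{st}$, is\footnote{The formulas for $C$ and $R$ recalled from \cite{KS} in
\cite[Section 2.1]{Sau} have index misprints. We use the standard ones. The relations of
Definition~\ref{sphere} are exactly those of \cite{Sau}.}
\begin{equation}\label{R}
 \hR^{kl}_{st}=q^{\delta_{st}-\delta_{st'}}\delta_{kt}\delta_{ls}
 +(q-q^{-1})\,\theta(l-s)\Big(\delta_{ks}\delta_{lt}-\frac{c_l}{c_s}\,\delta_{kl'}\delta_{st'}\Big).
\end{equation}
It is invertible, because $R$ is triangular with nonzero diagonal. The algebra
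$\clo=\clo(SP_q(2n))$ is generated by the entries of $U=(u^i_j)$, subject to
\begin{equation}\label{RTT}
 \sum_{k,l}\hR^{ij}_{kl}\,u^k_su^l_t=\sum_{k,l}u^i_ku^j_l\,\hR^{kl}_{st},\qquad UU^*=U^*U=I,
 \qquad\text{where }(u^i_j)^*=\frac{c_i}{c_j}\,u^{i'}_{j'}.
\end{equation}
It is a Hopf $*$-algebra with $\Delta(u^i_j)=\sum_ku^i_k\otimes u^k_j$ and counit
$\varepsilon(u^i_j)=\delta_{ij}$. Its enveloping $C^*$-algebra is $C(SP_q(2n))$, to which $\Delta$
and $\varepsilon$ extend.

The second term of \eqref{R} vanishes if $k=N$ or $l=1$. Thus, with
$\gamma_j=q^{\delta_{jN}-\delta_{j1}}$,
\begin{equation}\label{edge}
 \hR^{Nl}_{st}=\gamma_l\,\delta_{ls}\delta_{Nt},\qquad
 \hR^{k1}_{st}=\gamma_k^{-1}\delta_{1s}\delta_{kt}.
\end{equation}
The cases $i=N$ and $j=1$ of \eqref{RTT} therefore read
\begin{equation}\label{rows}
 \gamma_j\,u^j_su^N_t=\sum_{k,l}u^N_ku^j_l\,\hR^{kl}_{st},\qquad
 \gamma_i^{-1}u^1_su^i_t=\sum_{k,l}u^i_ku^1_l\,\hR^{kl}_{st}.
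\end{equation}

\subsection{Corepresentations and the Haar state}

We use the following facts, which hold for all compact quantum groups (\cite{Wor},
\cite[Chapter 11]{KS}, \cite[Chapter 1]{NTbook}). The algebra $\clo$ embeds in its enveloping
$C^*$-algebra. The Haar state $h$ induces a faithful state on the image $C_r$ of its GNS
representation. Every finite dimensional corepresentation is equivalent to a direct sum of irreducible
unitary ones. For the inner product $h(a^*b)$, the space $\clo$ is the orthogonal direct sum of the
finite dimensional coefficient spaces of the irreducible corepresentations, and $\Delta$ is a unitary
right corepresentation on each of them. Finally, if $v$ and $w$ are inequivalent irreducible unitary
corepresentations, then
\begin{equation}\label{schur}
 h(v_{ai}w_{bj}^*)=0,\qquad h(v_{ai}v_{bj}^*)=\delta_{ab}\,\kappa_{ij},
\end{equation}
with scalars $\kappa_{ij}$ independent of $a$ and $b$.

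For $t\in\bbt^n$ let $\tau_t$ be the character of $\clo$ sending $U$ to
$\diag(\bar t_1,\dots,\bar t_n,t_n,\dots,t_1)$. Applying these characters to a corepresentation gives
a representation of $\bbt^n$, whose weights are called the weights of the corepresentation. The next
statement is the standard highest weight theory of $SP_q(2n)$. See Hayashi~\cite{Hay} for the
Peter--Weyl decomposition of $\clo$, and \cite[Chapter 7]{KS} for the weights.

\begin{thm}\label{weights}
There is a bijection between the classes of irreducible corepresentations of $SP_q(2n)$ and the classes
of irreducible representations of the compact group $SP(2n)$ which preserves the weights and their
multiplicities.
\end{thm}

In particular, a finite dimensional corepresentation decomposes in the same way as the representation
of $SP(2n)$ with the same weights.

\begin{lmma}\label{counit}
If $b\in C(SP_q(2n))$ is positive and $h(b)=0$, then $\varepsilon(b)=0$.
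\end{lmma}

\begin{proof}
The image of $b$ in $C_r$ is zero, so it suffices to show that $\varepsilon$ factors through $C_r$.
The element $\chi=\sum_iu^i_i$ is self-adjoint, and $h(\chi^k)$ is the multiplicity of the trivial
corepresentation in $U^{\otimes k}$. By Theorem~\ref{weights} this equals
$\int_{SP(2n)}(\operatorname{tr}g)^k\,dg$. So the spectral measure of $\chi$ in the state $h$ is the
distribution of $\operatorname{tr}g$, whose support contains $N$. Hence some state $f$ of $C_r$ has
$f(\chi)=N$. Let $\xi$ be its GNS vector. Since $\|u^i_i\|\leq1$, we have $u^i_i\xi=\xi$ for all $i$.
Then $\sum_k\|u^k_i\xi\|^2=1$ gives $u^k_i\xi=\delta_{ki}\xi$. Thus $f$ pulls back to $\varepsilon$.
\end{proof}

\section{The quotient space $C(SP_q(2n)/SP_q(2n-2))$}

Let $V$ be the fundamental matrix of $SP_q(2n-2)$, indexed by $2,\dots,N-1$. With this indexing, its
constants $c_i$ and its $R$-matrix are the restrictions of those above. The subgroup is given by the
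Hopf $*$-homomorphism
\[
 \phi:\clo\longrightarrow\clo(SP_q(2n-2)),\qquad \phi(U)=\diag(1,V,1).
\]
(To see that $\phi$ respects \eqref{RTT}, cut $\hR$ into blocks along
$\bbc^N=\bbc\oplus\bbc^{N-2}\oplus\bbc$. One block is the smaller $\hR$. Each of the others is a
multiple of an identity map, a flip, the form $e_s\otimes e_t\mapsto c_s^{-1}\delta_{st'}$, or the
vector $\sum_{1<l<N}c_l\,e_{l'}\otimes e_l$. The last two are invariant under $V^{\otimes2}$ because
$V^*V=VV^*=I$.) We extend $\phi$ to the $C^*$-algebras. The quotient space is
\[
 C(SP_q(2n)/SP_q(2n-2))=\{a\in C(SP_q(2n)) : (\phi\otimes\id)\Delta(a)=1\otimes a\},
\]
and we call its elements \emph{invariant}.

\begin{thm}\label{generation}
The elements $u^1_j$ and $u^N_j$, $1\leq j\leq N$, generate $C(SP_q(2n)/SP_q(2n-2))$ as a
$C^*$-algebra.
\end{thm}

The proof rests on one proposition. Put $w^i_j=u^i_j-\delta_{ij}$, and let $J$ be the \emph{right}
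ideal of $\clo$ generated by all $w^1_j$ and $w^N_j$.

\begin{ppsn}\label{ideal}
One has $\clo\cap\ker\phi\subseteq J$.
\end{ppsn}

\begin{proof}
For $i\in\{1,N\}$ and any $k$, the right ideal $J$ contains
\[
 \sum_jw^i_j(u^k_j)^*=\delta_{ik}-(u^k_i)^*=-\frac{c_k}{c_i}\,w^{k'}_{i'}.
\]
So $w^i_j\in J$ as soon as one of $i,j$ lies in $\{1,N\}$. In particular $u^i_j\in J$ whenever
$\gamma_i\neq\gamma_j$. Using \eqref{edge}, we can rewrite \eqref{rows} as
\begin{align*}
 \gamma_j\,u^j_sw^N_t&=\sum_{k,l}w^N_ku^j_l\,\hR^{kl}_{st}+(\gamma_s-\gamma_j)\,\delta_{Nt}\,u^j_s,\\
 \sum_{k,l}u^i_kw^1_l\,\hR^{kl}_{st}&=\gamma_i^{-1}w^1_su^i_t
   +(\gamma_i^{-1}-\gamma_t^{-1})\,\delta_{1s}\,u^i_t.
\end{align*}
Both right hand sides lie in $J$. As $\hR$ is invertible, all the products $u^j_sw^N_t$ and
$u^i_kw^1_l$ lie in $J$. Hence $J$ is a two-sided ideal.

In the algebra $\clo/J$ the matrix $U$ has the form $\diag(1,V',1)$. The relations \eqref{RTT} whose
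free indices lie in $\{2,\dots,N-1\}$ say that $V'$ satisfies the defining relations of
$\clo(SP_q(2n-2))$. So the quotient map $\clo\to\clo/J$ factors through $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generation}]
Let $\clb\subseteq\clo$ be the $*$-algebra generated by the first and last rows of $U$. It contains $1$,
consists of invariant elements, and satisfies $\Delta(\clb)\subseteq\clb\otimes\clo$. By the last
property it is the direct sum of its intersections with the coefficient spaces. Hence there is an
orthogonal projection $\Pi:\clo\to\clb$ for the inner product $h(a^*b)$, and unitarity of $\Delta$
gives $\Delta\Pi=(\Pi\otimes\id)\Delta$.

Since $\clb$ is a $*$-algebra, $\clb\,\clb^\perp\subseteq\clb^\perp$. Thus $\Pi(ba)=b\,\Pi(a)$ for
$b\in\clb$ and $a\in\clo$. The generators of $J$ lie in $\clb\cap\ker\varepsilon$, so the functional
$\varepsilon\Pi$ vanishes on $J$. If $a\in\clo$ is invariant, then
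$\Delta(a)-1\otimes a\in J\otimes\clo$ by Proposition~\ref{ideal}, and therefore
\[
 \Pi(a)=(\varepsilon\otimes\id)\Delta\Pi(a)=(\varepsilon\Pi\otimes\id)\Delta(a)
 =(\varepsilon\Pi\otimes\id)(1\otimes a)=a.
\]
So $\clb$ contains all invariant elements of $\clo$. These are dense in the quotient space. Indeed, if
$h'$ is the Haar state of $SP_q(2n-2)$, the bounded map $(h'\phi\otimes\id)\Delta$ fixes every
invariant element of $C(SP_q(2n))$ and sends $\clo$ to invariant elements of $\clo$.
\end{proof}

\section{Quantum quaternion sphere}

We now recall the universal algebra of \cite{Sau} and identify it with the quotient space.

\begin{dfn}\label{sphere}
Let $C(H_q^{2n})$ be the universal unital $C^*$-algebra with generators $z_1,\dots,z_{2n}$ and relations
\begin{align}
 z_iz_j&=qz_jz_i && (i>j,\ i+j\neq2n+1),\label{c1}\\
 z_iz_{i'}&=q^2z_{i'}z_i-(1-q^2)\sum_{k>i}q^{i-k}z_kz_{k'} && (i>n),\label{c2}\\
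 z_i^*z_{i'}&=q^2z_{i'}z_i^*,\label{c3}\\
 z_i^*z_j&=qz_jz_i^* && (i+j>2n+1,\ i\neq j),\label{c4}\\
 z_i^*z_j&=qz_jz_i^*+(1-q^2)\epsilon_i\epsilon_jq^{\rho_i+\rho_j}z_{i'}z_{j'}^*
     && (i+j<2n+1,\ i\neq j),\label{c5}\\
 z_i^*z_i&=z_iz_i^*+(1-q^2)\sum_{k>i}z_kz_k^* && (i>n),\label{c6}\\
 z_i^*z_i&=z_iz_i^*+(1-q^2)\Big(q^{2\rho_i}z_{i'}z_{i'}^*+\sum_{k>i}z_kz_k^*\Big) && (i\leq n),\label{c7}\\
 \sum_iz_iz_i^*&=1.\label{c8}
\end{align}
\end{dfn}

Write $A=C(H_q^{2n})$. It is convenient to use the elements
\[
 x_s=z_{s'},\qquad y_s=c_1c_s^{-1}z_s^*.
\]

\begin{lmma}\label{matrixform}
Relations \eqref{c1}--\eqref{c2} and relations \eqref{c3}--\eqref{c7} are equivalent, respectively, to
\begin{align}
 q\,x_sx_t&=\sum_{k,l}x_kx_l\,\hR^{kl}_{st}\qquad(s>t),\label{xx}\\
 q^{-1}y_sx_t&=\sum_{k,l}x_ky_l\,\hR^{kl}_{st}\qquad(\text{all }s,t).\label{yx}
\end{align}
There is a unital $*$-homomorphism $\eta:A\to C(SP_q(2n))$ with $\eta(x_s)=u^N_s$ and $\eta(y_s)=u^1_s$.
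\end{lmma}

\begin{proof}
Insert \eqref{R}. If $s\neq t'$, then \eqref{xx} reads $qx_sx_t=x_tx_s$, which is \eqref{c1}. If
$(s,t)=(i,i')$ with $i>n$, then $c_l/c_i=q^{i-l}$ for $l>i$, and \eqref{xx} reads
\[
 qz_{i'}z_i=q^{-1}z_iz_{i'}-(q-q^{-1})\sum_{l>i}q^{i-l}z_lz_{l'},
\]
which is \eqref{c2}. Equation \eqref{yx} for $(s,t)=(i,j')$, multiplied by $qc_i/c_1$, is
\[
 z_i^*z_j=q^{1+\delta_{ij'}-\delta_{ij}}z_jz_i^*
 +(1-q^2)\Big(\theta(j'-i)\,c_ic_j\,z_{i'}z_{j'}^*+\delta_{ij}\sum_{l>i}z_lz_l^*\Big).
\]
The five cases of this formula are \eqref{c3}--\eqref{c7}.

The substitution $z_s=u^N_{s'}$ gives $x_s=u^N_s$ and $y_s=u^1_s$. Then \eqref{xx} and \eqref{yx}
follow from the first equation of \eqref{rows} with $j=N$ and $j=1$, and \eqref{c8} follows from $UU^*=I$.
\end{proof}

Let $P_m\subseteq A$ be the span of the words of length $m$ in $z_1,\dots,z_N$, with $P_0=\bbc1$.

\begin{lmma}\label{irreducible}
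The map $\eta$ is injective on $P_m$, and $\Delta$ restricts to an irreducible corepresentation on
$\eta(P_m)$, of dimension $d_m=\binom{N+m-1}{m}$.
\end{lmma}

\begin{proof}
For $i>n$, relation \eqref{c2} and downward induction on $i$ express $z_iz_{i'}$ as a combination of the
products $z_{k'}z_k$ with $k\geq i$. Together with \eqref{c1}, this shows that a word containing
$z_iz_j$ with $i>j$ is a combination of lexicographically smaller words of the same length. So $P_m$ is
spanned by the nondecreasing words, and $\dim P_m\leq d_m$.

Since $\Delta(u^N_s)=\sum_ku^N_k\otimes u^k_s$, the space $\eta(P_m)$ carries a quotient of the
corepresentation $U^{\otimes m}$. It contains $(u^N_N)^m$, which is nonzero because its counit is $1$.
This vector has weight $(m,0,\dots,0)$, the lexicographically largest weight of $U^{\otimes m}$. By
Theorem~\ref{weights}, $\eta(P_m)$ has an irreducible summand corresponding to the representation of
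$SP(2n)$ with this highest weight. That representation is the symmetric power $S^m\bbc^N$, of dimension
$d_m$. Hence
\[
 d_m\leq\dim\eta(P_m)\leq\dim P_m\leq d_m,
\]
and both assertions follow.
\end{proof}

\begin{lmma}\label{action}
There is a unital $*$-homomorphism $\alpha:A\to A\otimes C(SP_q(2n))$ with
$\alpha(x_s)=\sum_kx_k\otimes u^k_s$. It satisfies
\begin{equation}\label{equivariance}
 (\eta\otimes\id)\alpha=\Delta\eta,\qquad(\id\otimes\varepsilon)\alpha=\id.
\end{equation}
\end{lmma}

\begin{proof}
Put $X_s=\sum_kx_k\otimes u^k_s$ and $Y_s=c_1c_s^{-1}X_{s'}^*$. Since
$(u^{k'}_{s'})^*=c_sc_k^{-1}u^k_s$, we have $Y_s=\sum_ky_k\otimes u^k_s$. We check the relations for
these elements.

The products $X_sX_t$ lie in $P_2\otimes\clo$, where $\eta\otimes\id$ is injective by
Lemma~\ref{irreducible}, and $(\eta\otimes\id)(X_sX_t)=\Delta\eta(x_sx_t)$. So the $X_s$ satisfy
\eqref{xx}. Next, by \eqref{yx} and \eqref{RTT},
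\[
 q^{-1}Y_sX_t=\sum_{i,j,k,l}x_iy_j\otimes\hR^{ij}_{kl}\,u^k_su^l_t
 =\sum_{i,j,k,l}x_iy_j\otimes u^i_ku^j_l\,\hR^{kl}_{st}=\sum_{k,l}X_kY_l\,\hR^{kl}_{st}.
\]
Finally, $UU^*=I$ gives $\sum_sX_sX_s^*=\sum_kx_kx_k^*\otimes1=1$. Thus $\alpha$ exists. The identities
\eqref{equivariance} hold on the generators, hence everywhere.
\end{proof}

\begin{ppsn}\label{ergodic}
The map $E=(\id\otimes h)\alpha:A\to A$ takes values in $\bbc1$.
\end{ppsn}

\begin{proof}
By \eqref{yx} we have $P_1^*P_1\subseteq P_1P_1^*$, so the spaces $P_kP_m^*$ span a dense subspace of
$A$. As $E$ is bounded, it suffices to treat each of them.

By Lemma~\ref{irreducible} and \eqref{equivariance}, $P_m$ has a basis $p^m_1,\dots,p^m_{d_m}$ with
$\alpha(p^m_i)=\sum_ap^m_a\otimes v^m_{ai}$, where $v^m$ is an irreducible unitary corepresentation.
The $v^m$ are pairwise inequivalent, since their dimensions differ. By \eqref{schur},
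\[
 E\big(p^k_i(p^m_j)^*\big)=\sum_{a,b}p^k_a(p^m_b)^*\,h\big(v^k_{ai}(v^m_{bj})^*\big)
 =\delta_{km}\,\kappa^m_{ij}\sum_{a=1}^{d_m}p^m_a(p^m_a)^*.
\]
So $E(P_kP_m^*)=0$ for $k\neq m$, and $E(P_mP_m^*)$ has dimension at most one. Iterating \eqref{c8}
gives
\[
 1=\sum_{i_1,\dots,i_m}z_{i_1}\cdots z_{i_m}(z_{i_1}\cdots z_{i_m})^*\in P_mP_m^*.
\]
Since $E(1)=1$, we conclude that $E(P_mP_m^*)=\bbc1$.
\end{proof}

\begin{thm}[Saurabh~\cite{Sau}]\label{main}
For all $0<q<1$ and $n\geq1$, the assignment $z_j\mapsto u^{2n}_{2n+1-j}$ defines an isomorphism
\[
 \eta:C(H_q^{2n})\longrightarrow C(SP_q(2n)/SP_q(2n-2)).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{matrixform} and Theorem~\ref{generation}, $\eta$ is a $*$-homomorphism onto the quotient
space. Suppose that $\eta(a)=0$. By \eqref{equivariance},
\[
 \eta\big(E(a^*a)\big)=(\id\otimes h)\Delta\eta(a^*a)=0.
\]
But $E(a^*a)$ is a scalar by Proposition~\ref{ergodic}, so $E(a^*a)=0$. Let $\omega$ be any state of
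$A$. The element $b=(\omega\otimes\id)\alpha(a^*a)$ of $C(SP_q(2n))$ is positive, and
$h(b)=\omega(E(a^*a))=0$. By \eqref{equivariance} and Lemma~\ref{counit},
$\omega(a^*a)=\varepsilon(b)=0$. As $\omega$ was arbitrary, $a=0$.
\end{proof}

\end{document}
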